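\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\G{\mathcal G}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\BMO{{\rm BMO}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Riesz kernels and commutators on connected Lie groups]{Lower bounds of Riesz transform kernels and commutator theorems on connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the symbols whose commutator with a single Riesz transform $X(-\Delta)^{-1/2}$ is bounded on $L^p$, for every sub-Laplacian on a connected Lie group of polynomial growth. If $X$ acts non-trivially on some Lipschitz harmonic function, the Riesz kernel has a pointwise lower bound at all scales and the symbols form the space BMO. Otherwise they form the space of functions with bounded mean oscillation on balls of radius at most one. This extends the theorems of Duong, Li, Li and Wick on stratified groups and answers their question on general nilpotent groups. We also determine the symbols on all non-amenable connected Lie groups. On each remaining connected Lie group we find a Riesz transform for which no commutator theorem independent of $p$ is possible.
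\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The purpose of this paper is to remove the dilation structure from the kernel lower bound and the commutator theorem of Duong, Li, Li and Wick \cite{DLLW}, and to find how far such results reach among connected Lie groups.

Coifman, Rochberg and Weiss \cite{CRW} characterised $\BMO(\R^n)$ by the boundedness of the commutators $[b,R_j]f=bR_jf-R_j(bf)$. On a stratified group, it was shown in \cite{DLLW} that the kernel of each Riesz transform $R_j$ has a pointwise lower bound at every scale, and that
\begin{equation}\label{CRW}
\|[b,R_j]\|_{L^p\to L^p}\approx\|b\|_{\BMO},\qquad 1<p<\infty .
\end{equation}
Two weight, endpoint and compactness results on the same groups followed in \cite{DLLWW,CDLW}. Lower bounds for commutators are now known for all non-degenerate Calder\'on--Zygmund kernels, on $\R^n$ \cite{LOR,Hy} and on spaces of homogeneous type \cite{DGKLWY}. In these general theorems the kernel lower bound is a hypothesis. For Riesz transforms on groups it has been verified by means of dilations, and the case of non-stratified nilpotent groups is left open in Section~3 of each of \cite{DLLW,DLLWW,CDLW}.

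We answer this question on all connected Lie groups of polynomial growth, that is, on all those which are spaces of homogeneous type. The answer depends on the vector field. When \eqref{CRW} fails, we find the norm that replaces its right-hand side.

Let $\G$ be a connected Lie group with identity $o$, equipped with a right Haar measure. Let $X_1,\dots,X_n$ be left-invariant vector fields generating its Lie algebra $\g$, and let $\Delta=\sum X_i^2$. Write $d$ for the Carnot--Carath\'eodory distance and $V(r)=|B(o,r)|$. Throughout, $X$ is a non-zero real linear combination of the $X_i$, and
$$R_X=X(-\Delta)^{-1/2}$$
is the Riesz transform, with kernel $K(x,y)$. On a compact group we put $R_X1=0$. For $b\in L^1_{loc}(\G)$, let $\|[b,R_X]\|_p\in[0,\infty]$ be the $L^p$ operator norm of the commutator, computed on compactly supported $f$ such that $f$ and $bf$ are bounded. Set
$$\|b\|_{\BMO}=\sup_B\frac1{|B|}\int_B|b-b_B|,\qquad
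\|b\|_{\BMO_1}=\sup_{r(B)\le1}\frac1{|B|}\int_B|b-b_B|.$$
The second space is the one studied in \cite{CMM}. On a non-compact group of polynomial growth it is strictly larger than $\BMO$, as the function $d(o,\cdot)$ shows.

We call $X$ \emph{essential} if there is a Lipschitz function $u$ on $\G$ with $\Delta u=0$ and $Xu\not\equiv0$. Corollary \ref{criterion} turns this into finite-dimensional linear algebra. In particular,
\begin{center}
\emph{on a simply connected nilpotent group, $X$ is essential if and only if $X\notin[\g,\g]$.}
\end{center}

Our first result decides when the kernel lower bound holds.

\begin{theorem}\label{thm0}
Suppose that $\G$ is non-compact and has polynomial growth.
\begin{enumerate}
\item[(i)] If $X$ is essential, there are constants $A>1$ and $c,\varepsilon_o>0$ with the following property. For all $g\in\G$ and $r>0$ there is $g_*$ with $r\le d(g,g_*)\le Ar$ such that $K(g,\cdot)$ has constant sign and modulus at least $c/V(r)$ on $B(g_*,\varepsilon_or)$. Hence
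$$\big|R_X(\chi_{B(g_*,\eta r)})(g)\big|\ge c\,\frac{V(\eta r)}{V(r)},\qquad 0<\eta\le\varepsilon_o .$$
If $\G$ is nilpotent, the sign and the lower bound of $K$ persist on $B(g,\varepsilon_or)\times B(g_*,\varepsilon_or)$.
\item[(ii)] If $X$ is not essential, the conclusion of {\rm(i)} is false. In fact
$$|K(x,y)|\lesssim\frac1{d(x,y)\,V(d(x,y))},\qquad d(x,y)\ge1 .$$
\end{enumerate}
\end{theorem}

Our second result identifies the commutator norm in both cases.

\begin{theorem}\label{thm1}
Suppose that $\G$ is non-compact and has polynomial growth, and let $1<p<\infty$. For every $b\in L^1_{loc}(\G)$,
$$\|[b,R_X]\|_p\approx
\begin{cases}\|b\|_{\BMO}&\text{if $X$ is essential},\\
\|b\|_{\BMO_1}&\text{if $X$ is not essential}.\end{cases}$$
At least one of $X_1,\dots,X_n$ is essential.
\end{theorem}

On a stratified group every non-zero field of the first layer is essential. So we recover Theorem 1.2 of \cite{DLLW} and, after a dilation, Theorem 1.1 there. Both results thus extend to any simply connected nilpotent group with a minimal generating system. On the other hand, \eqref{CRW} fails for the central Riesz transform of the full Laplacian on the Heisenberg group. Beyond nilpotent groups the alternative depends on $\Delta$ as well as on $X$; see the example at the end of Section \ref{S3}.

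One would like a theorem of the same form on every connected Lie group. Our third result shows exactly where this is possible.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] If $\G$ is compact or non-amenable, then $\|[b,R_X]\|_p\approx\|b\|_{\BMO_1}$ for all $\Delta$, $X$ and $1<p<\infty$.
\item[(ii)] If $\G$ is amenable and has exponential growth, there are a basis $X_1,\dots,X_n$ of $\g$, a homomorphism $\alpha:\G\to\R$ and $\varepsilon>0$ such that, for $0<\delta\le1/2$ and $1<p<\infty$,
$$\|[e^{i\delta\alpha},R_{X_1}]\|_2\lesssim\delta^{\varepsilon},\qquad
\|[e^{i\delta\alpha},R_{X_1}]\|_p\gtrsim\delta^{1/p}.$$
\end{enumerate}
Consequently, the norms $\|[b,R_X]\|_p$, $1<p<\infty$, are mutually equivalent for every choice of $\Delta$ and $X$ if and only if $\G$ has polynomial growth or is non-amenable.
\end{theorem}

We do not determine the $p$-dependent symbol spaces in case (ii).

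In place of dilations, the lower bound uses a positive pairing between the Riesz kernel and a derivative of the heat kernel. The main work is the upper bound when $X$ is not essential. We show that at large scales $R_X$ is then a combination of operators of order one on a nilpotent group, so that $[b,R_X]$ becomes a Calder\'on commutator. The comparison with a nilpotent group follows the homogenisation method of Alexopoulos \cite{Al1,Al2}; see also \cite{DER}. We prove the form of it that we need.

Section \ref{S2} collects the known estimates. Theorems \ref{thm0}, \ref{thm1} and \ref{thm2} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Preliminaries on connected Lie groups}\label{S2}

Put $|g|=d(o,g)$, $\nabla=(X_1,\dots,X_n)$, $L=-\Delta$ and $P_t=e^{-tL}$. Let $p_t(x,y)$ be the symmetric kernel of $P_t$ and let $p_t(g)=p_t(g,o)$. We write
$$\Gamma_t(x,y)=|B(y,\sqrt t)|^{-1}e^{-c\,d(x,y)^2/t},\qquad \Gamma_t(g)=\Gamma_t(g,o),$$
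where $c>0$ may change from one occurrence to the next.

One has $V(r)\approx r^{Q_0}$ for $r\le1$. For $r\ge1$, either $V$ grows exponentially or $V(r)\approx r^Q$ for an integer $Q$. The latter happens if and only if all eigenvalues of all $\ad Y$, $Y\in\g$, are imaginary \cite{Gu}. In that case $\G$ is unimodular, $p_t(x,y)=p_t(y^{-1}x)$ and $p_t(g)=p_t(g^{-1})$.

For products $X^I,X^J$ of the $X_i$, the estimate
\begin{equation}\label{heat}
|X^I_xX^J_yp_t(x,y)|\lesssim t^{-(|I|+|J|)/2}\,\Gamma_t(x,y)
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\G$ is arbitrary and $t\le1$ (see \cite[Section 2.1]{PV} and the references there);
\item[(b)] $\G$ is nilpotent and $t>0$ \cite{VSC,ERS};
\item[(c)] $\G$ has polynomial growth, $t>0$ and $|I|,|J|\le1$ \cite{SC,VSC}.
\end{enumerate}
Here the mixed derivatives are obtained from the case $|J|=0$ by symmetry and the semigroup law. In case (c) also $|\partial_tp_t|\lesssim t^{-1}\Gamma_t$. On every group, $p_t(g)\gtrsim V(\sqrt t)^{-1}$ for $|g|^2\le t\le1$ \cite{VSC}.

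The Riesz kernel is
\begin{equation}\label{kernel}
K(x,y)=\frac1{\sqrt\pi}\int_0^\infty X_xp_t(x,y)\,\frac{dt}{\sqrt t},\qquad K(g)=K(g,o).
\end{equation}
If $\G$ is non-compact and has polynomial growth, then $R_X$ is bounded on $L^p$ for $1<p<\infty$ \cite{Al1}, and \eqref{heat} gives
\begin{equation}\label{CZ}
|K(x,y)|+d(x,y)|\nabla_yK(x,y)|\lesssim V(d(x,y))^{-1}.
\end{equation}
For nilpotent $\G$ the same bound holds for $\nabla_xK$. In general we have no such regularity in $x$.

By covering and chaining, the radius $1$ in the definition of $\BMO_1$ may be replaced by any other positive number. By truncation and Fatou's lemma, it suffices to prove upper bounds for commutators when $b$ is bounded.

The next two lemmas are standard. The first is Str\"omberg's sharp function argument, applied to the adjoint as in \cite{AM}. The second is the median method of \cite{LOR,Hy,DGKLWY}.

\begin{lemma}\label{upper}
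If $\G$ is non-compact and has polynomial growth, then $\|[b,R_X]\|_p\lesssim\|b\|_{\BMO}$.
\end{lemma}

\begin{proof}
Let $T=R_X^*$. For a ball $B$ write
$$[b,T]f=(b-b_B)Tf-T\big((b-b_B)f\chi_{2B}\big)-T\big((b-b_B)f\chi_{\G\setminus2B}\big).$$
The operator $T$ is bounded on every $L^q$, $1<q<\infty$, and by \eqref{CZ} its kernel is regular in the first variable. The H\"older and John--Nirenberg inequalities therefore give, for each $s>1$,
$$M^\#([b,T]f)\lesssim\|b\|_{\BMO}\big(M(|Tf|^s)^{1/s}+M(|f|^s)^{1/s}\big).$$
Apply the Fefferman--Stein inequality in $L^{p'}$ with $s<p'$, and take adjoints.
\end{proof}

\begin{lemma}\label{median}
Let $B$ be a ball and $E$ a measurable set at positive distance from $B$, with $|B|\le C_0|E|<\infty$. Suppose that, for each $x\in E$, the function $K(x,\cdot)$ has constant sign and modulus at least $(C_0|B|)^{-1}$ on $B$. Then $|B|^{-1}\int_B|b-b_B|\le C(C_0,p)\|[b,R_X]\|_p$.
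\end{lemma}

\begin{proof}
Let $a$ be the real or imaginary part of $b$, let $m$ be a median of $a$ on $E$, and let $f$ be the characteristic function of $B\cap\{a>m,\ |b|\le M\}$. On $E\cap\{a\le m\}$, which is at least half of $E$,
$$|[b,R_X]f|\ge\frac1{C_0|B|}\int(a-m)f .$$
Take $L^p$ norms and let $M\to\infty$. This bounds the mean of $(a-m)_+$ over $B$, and $(a-m)_-$ is treated in the same way.
\end{proof}

\noindent{\bf Notation.} Constants implicit in $\lesssim$ and $\approx$ may depend on $\G$, $\Delta$, $X$, $p$ and on fixed auxiliary choices. They never depend on $b$ or on a scale parameter.

\section{Bounds for the kernel of $R_X$ and proof of Theorem \ref{thm0}}\label{S3}

In this section and the next, $\G$ is non-compact and has polynomial growth.

\subsection{The lower bound}

\begin{proposition}\label{annulus}
There are $A>1$ and $c,r_0>0$ such that the set
$$E_r=\{g:\ r\le|g|\le Ar,\ |K(g)|\ge c/V(r)\}$$
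has measure at least $cV(r)$ for $0<r\le r_0$. If $X$ is essential, this holds for all $r>0$.
\end{proposition}

\begin{proof}
Let $t=r^2$ and $h_t(y)=X_xp_t(x,y)|_{x=o}=(Xp_t)(y^{-1})$. The symmetry of $p_t$ gives $h_t(o)=0$. Hence, by \eqref{heat},
\begin{equation}\label{h1}
|h_t(y)|\lesssim\frac1{rV(r)}\min\Big(\frac{|y|}r,\frac r{|y|}\Big).
\end{equation}
Since $P_sh_t=h_{s+t}$, the norm $\|h_t\|_2$ is non-increasing and $\langle h_s,h_t\rangle=\|h_{(s+t)/2}\|_2^2$. Thus
\begin{equation}\label{h2}
\int K(o,y)h_t(y)\,dy=\frac1{\sqrt\pi}\int_0^\infty\|h_{(s+t)/2}\|_2^2\,\frac{ds}{\sqrt s}\ge r\|h_t\|_2^2 .
\end{equation}
Fubini's theorem applies because of \eqref{h1} and $\int_0^\infty|h_s(y)|s^{-1/2}ds\lesssim V(|y|)^{-1}$.

If $u$ is $1$-Lipschitz, then $XP_tu(o)=\int h_t\,(u-u(o))$. H\"older's inequality and \eqref{heat} give
\begin{equation}\label{h3}
|XP_tu(o)|^2\le\Big(\int|y||h_t(y)|\,dy\Big)^2\le\|h_t\|_2\,\big\||y|^2h_t\big\|_{2/3}\lesssim rV(r)^{1/2}\|h_t\|_2 .
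\end{equation}
Take $u\in C_c^\infty$ with $Xu(o)\ne0$. Since $\|XP_s\Delta u\|_\infty\lesssim s^{-1/2}$, we have $XP_tu(o)\to Xu(o)$ as $t\to0$. So the left side of \eqref{h3} is bounded below for small $t$. If $X$ is essential, a left translation gives a Lipschitz harmonic $u$ with $Xu(o)\neq0$. Integration by parts, justified by the Gaussian bounds, shows that $P_tu=u$. The left side of \eqref{h3} is then bounded below for all $t$.

In these ranges of $t$, \eqref{h1}--\eqref{h3} yield
$$\int|K(g)|\min\Big(\frac{|g|}r,\frac r{|g|}\Big)dg\gtrsim1 .$$
By \eqref{CZ}, the regions $|g|<r/A_0$ and $|g|>A_0r$ contribute $O(1/A_0)$. Fix $A_0$ large, replace $r$ by $A_0r$ and put $A=A_0^2$. We get $\int_{r\le|g|\le Ar}|K|\gtrsim1$. This annulus has measure $O(V(r))$ and $|K|\lesssim1/V(r)$ on it, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}(i)]
Choose $z\in E_r$ and put $g_*=gz^{-1}$, so that $K(g,g_*)=K(z)$. By \eqref{CZ}, the function $K(g,\cdot)$ varies by $O(\varepsilon_o/V(r))$ on $B(g_*,\varepsilon_or)$. It suffices to take $\varepsilon_o$ small. If $\G$ is nilpotent, the same argument applies to the first variable.
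\end{proof}

\subsection{A nilpotent model}

We use Losert's structure theorem \cite{Lo}, also stated in \cite[Theorem 3.16]{TT}. It provides a simply connected nilpotent Lie group $N$, a compact group $\mathcal K$ of automorphisms of $N$, and a continuous proper homomorphism
$$\G\to N\rtimes\mathcal K,\qquad g\mapsto(\nu(g),\kappa(g)),$$
with cocompact image and with $\kappa(\G)$ dense in $\mathcal K$. Give the Lie algebra $\n$ of $N$ a $\mathcal K$-invariant inner product, and let $d_N$ be the left-invariant Riemannian distance. The action $g\cdot z=\nu(g)\,\kappa(g)(z)$ of $\G$ on $N$ is isometric, proper and cocompact. Hence $\nu$ is a quasi-isometry, and $N$ also has growth of degree $Q$.

Choose $0\le\phi\in C_c^\infty(N)$ with $\int_\G\phi(g^{-1}\cdot z)\,dg=1$ for all $z$. To obtain it, take a bump function which is positive somewhere on each orbit and divide by its integral over $\G$. Normalise the Haar measure of $N$ by $\int\phi=1$. The operators
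$$Wf(z)=\int_\G\phi(g^{-1}\cdot z)f(g)\,dg,\qquad W^*F(g)=\int_N\phi(z)F(g\cdot z)\,dz$$
preserve constants and integrals, and are contractions on every $L^p$.

Let $\mathcal T_j=\bigoplus_{k\ge j}\n^{\otimes k}$. A tensor $\sigma\in\mathcal T_0$ defines a left-invariant operator $D_\sigma$ on $N$, by $D_{v_1\otimes\dots\otimes v_k}=v_1\cdots v_k$. For $F\in C^\infty(N)$ put
$$S_\sigma F(g)=(D_{\kappa(g)\sigma}F)(\nu(g)).$$
This is the value at the identity of $D_\sigma$ applied to $z\mapsto F(g\cdot z)$. Let $v_i=d\nu_o(X_i)\in\n$ and $A_i=d\kappa(X_i)$. The $A_i$ act on tensors as skew-symmetric derivations. Differentiating $\nu(gh)=\nu(g)\kappa(g)(\nu(h))$ and $\kappa(gh)=\kappa(g)\kappa(h)$, we find
\begin{equation}\label{rule}
X_iS_\sigma=S_{v_i\otimes\sigma}+S_{A_i\sigma}.
\end{equation}
On each $\n^{\otimes k}$, the kernel of the symmetric operator $\mathcal A=\sum A_i^2$ consists of the $\mathcal K$-invariant tensors. Its range is their orthogonal complement, and this contains the range of each $A_i$. We can therefore choose $w\in\n$ such that
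\begin{equation}\label{corrector}
\sum_iA_i\tilde v_i=0,\qquad\text{where }\tilde v_i=v_i+A_iw .
\end{equation}
If $X=\sum c_iX_i$, we put $\tilde v=\sum c_i\tilde v_i$.

\begin{lemma}\label{model}
There are $\tau\in\n\otimes\n$ and a $\mathcal K$-invariant sub-Laplacian $\bar\Delta=\sum Y_l^2$ on $N$, with the $Y_l$ generating $\n$, such that $\mathcal J=S_{1+w+\tau}$ satisfies
\begin{equation}\label{intertwine}
X_i\mathcal J=S_{\tilde v_i}+S_{\sigma_i},\qquad\Delta\mathcal J=\mathcal J\bar\Delta+S_{\sigma_*}
\end{equation}
with $\sigma_i\in\mathcal T_2$ and $\sigma_*\in\mathcal T_3$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{rule}. Apply \eqref{rule} again and use \eqref{corrector}. The tensor of $\Delta\mathcal J$ has no component of degree $0$ or $1$, and its component of degree $2$ is
$$\sum_i\big(v_i\otimes\tilde v_i+A_i(v_i\otimes w)\big)+\mathcal A\tau
=\sum_i\tilde v_i\otimes\tilde v_i+\sum_iA_i(v_i\otimes w-w\otimes\tilde v_i)+\mathcal A\tau .$$
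We can choose $\tau$ so that this equals its invariant part
$$q=\sum_i\int_{\mathcal K}k\tilde v_i\otimes k\tilde v_i\,dk .$$
Write $q=\sum Y_l\otimes Y_l$ and $\bar\Delta=D_q$. Since $q$ is invariant, $\mathcal J\bar\Delta=S_{q+w\otimes q+\tau\otimes q}$. This gives the second identity.

The span $\mathfrak w$ of the $Y_l$ is $\mathcal K$-invariant and contains the $\tilde v_i$. The action of $\G$ on $N$ descends to a cocompact isometric action on the vector space $\n/(\mathfrak w+[\n,\n])$. There $X_i$ acts by the vector field $z\mapsto v_i+A_iz$, which vanishes at the class of $w$. So $\G$ has a fixed point, and cocompactness forces the vector space to be zero. Since $\n$ is nilpotent, $\mathfrak w$ generates $\n$.
\end{proof}

Let $\bar p_t$ be the heat kernel of $\bar\Delta$. Each element of $\n$ is a linear combination of non-empty products of the $Y_l$, and the distance defined by the $Y_l$ is quasi-isometric to $d_N$. So \eqref{heat} on $N$ gives
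\begin{equation}\label{Sbound}
|S_\sigma\bar p_t|\lesssim t^{-j/2}\Gamma_t,\qquad\sigma\in\mathcal T_j,\quad t\ge1 .
\end{equation}

\subsection{Improved decay}

\begin{proposition}\label{expansion}
Suppose that $\tilde v\in[\n,\n]$. Then there is $\sigma\in\mathcal T_2$ such that, for $t\ge1$,
\begin{equation}\label{exp}
\int_\G|g|\,|Xp_t(g)-S_\sigma\bar p_t(g)|\,dg\lesssim t^{-5/8},\qquad|Xp_t|\lesssim t^{-1}\Gamma_t .
\end{equation}
\end{proposition}

\begin{proof}
Since $S_{[y,z]}=S_{y\otimes z-z\otimes y}$, \eqref{intertwine} gives $X\mathcal J=S_\sigma$ for some $\sigma\in\mathcal T_2$. For $t\ge1$ put
$$U_t=\mathcal J\bar p_t,\qquad F_t=(\partial_t-\Delta)U_t,\qquad\omega_t=U_t-p_t .$$
By \eqref{intertwine} and \eqref{Sbound},
\begin{equation}\label{Ubounds}
|U_t|\lesssim\Gamma_t,\qquad|XU_t|\lesssim t^{-1}\Gamma_t,\qquad|F_t|\lesssim t^{-3/2}\Gamma_t .
\end{equation}
The gradient bound on $N$ also gives $|U_t-W^*\bar p_t|\lesssim t^{-1/2}\Gamma_t$. Hence $\int U_t=1+O(t^{-1/2})$.

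We first estimate $\omega_t$. If $1\le s\le t$ and $|f|\le\Gamma_s$, then
$$\Big\|P_{t-s}f-p_t\int f\Big\|_1\lesssim\sqrt{s/t}.$$
This is trivial for $s>t/2$. For $s\le t/2$ it follows from $\|p_{t-s}(\cdot,y)-p_t\|_1\lesssim(|y|+\sqrt s)/\sqrt t$, a consequence of the bounds for $\nabla_yp_t$ and $\partial_tp_t$. Apply it to each term of Duhamel's formula $U_t=P_{t-1}U_1+\int_1^tP_{t-s}F_s\,ds$. The coefficients of $p_t$ add up to $\int U_t$, so
\begin{equation}\label{BE}
\|\omega_t\|_1\lesssim t^{-1/2}\log(2t).
\end{equation}

Next let $\gamma(t)=\|Xp_t\|_1$. Applying $X$ to $\omega_{2t}=P_t\omega_t+\int_t^{2t}P_{2t-s}F_s\,ds$ and using \eqref{BE}, we get
\begin{equation}\label{boot}
\|X\omega_{2t}\|_1\lesssim\gamma(t)\,t^{-1/2}\log(2t)+t^{-3/2}\int_0^t\gamma(s)\,ds .
\end{equation}
We use this twice. From $\gamma(s)\lesssim s^{-1/2}$, \eqref{boot} and \eqref{Ubounds} we obtain $\gamma(t)\lesssim t^{-1}\log(2t)$ for $t\ge1$. Inserting this in \eqref{boot} gives
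$$\|X\omega_t\|_1\lesssim t^{-3/2}\log^2(2t)\lesssim t^{-5/4}.$$
We also have $|X\omega_t|\lesssim t^{-1/2}\Gamma_t$. Use the first bound where $|g|\le t^{5/8}$ and the second elsewhere. This proves the first part of \eqref{exp}.

Finally, $Xp_{2t}=p_t*XU_t-p_t*X\omega_t$. The first term is $O(t^{-1}\Gamma_t)$. The second is both $O(t^{-5/4}V(\sqrt t)^{-1})$ and $O(t^{-1/2}\Gamma_t)$. The geometric mean of these bounds with weights $2/3$ and $1/3$ is $O(t^{-1}\Gamma_t)$. Times between $1$ and $2$ are covered by \eqref{heat}.
\end{proof}

\begin{corollary}\label{criterion}
The field $X$ is essential if and only if $\tilde v\notin[\n,\n]$. At least one $X_i$ is essential.
\end{corollary}

\begin{proof}
If $\tilde v\notin[\n,\n]$, choose a homomorphism $\ell:N\to\R$ with $d\ell(\tilde v)\neq0$ and put $u=\mathcal J\ell$. We have $D_\sigma\ell=0$ for $\sigma\in\mathcal T_2$. So \eqref{intertwine} gives $\Delta u=0$ and $X_iu(g)=d\ell(\kappa(g)\tilde v_i)$. Thus $u$ is Lipschitz and $Xu(o)\ne0$.

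If $\tilde v\in[\n,\n]$ and $u$ is Lipschitz and harmonic, then \eqref{exp} gives $|Xu|=|XP_tu|\lesssim t^{-1/2}$ for all $t\ge1$. Hence $Xu=0$.

The $\tilde v_i$ cannot all lie in $[\n,\n]$, because $\mathfrak w$ generates $\n\ne\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}(ii)]
By Corollary \ref{criterion}, \eqref{exp} and \eqref{heat}, we have $|Xp_t|\lesssim t^{-1}\Gamma_t$ for all $t>0$. Insert this in \eqref{kernel}.
\end{proof}

If $\G$ is simply connected and nilpotent, we may take $N=\G$ and $\mathcal K$ trivial. Then $\tilde v=X$, which is the criterion given in the introduction.

For another example, let $\G$ be the motion group of the plane, with $T=\partial_\theta$ and $Y=\cos\theta\,\partial_x+\sin\theta\,\partial_y$. Here $N=\R^2$. For $\Delta=T^2+Y^2$, equation \eqref{corrector} gives $w=0$, and $T$ is not essential. For $\Delta=T^2+(T+Y)^2$, the function $x-\frac12\sin\theta$ is harmonic, and $T$ is essential.

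\section{Calder\'on commutators and proof of Theorem \ref{thm1}}\label{S4}

We begin with a large-scale form of Calder\'on's commutator estimate on $N$. For related results on stratified groups see \cite{CGLMZ}. On $N$, the symbol $\nabla$ denotes the Riemannian gradient.

\begin{lemma}\label{calderon}
Let $\sigma\in\mathcal T_2$ and $k=\int_1^\infty t^{-1/2}D_\sigma\bar p_t\,dt$. Let $\beta\in C^\infty(N)$ satisfy $|\nabla\beta|\le1$, and put
$$\mathcal C(z,z')=(\beta(z)-\beta(z'))\,k(z'^{-1}z).$$
Then the kernel $\mathcal C(\nu(x),\nu(y))$ defines a bounded operator on $L^p(\G)$, $1<p<\infty$, uniformly in $\beta$.
\end{lemma}

\begin{proof}
By \eqref{heat} on $N$,
\begin{equation}\label{Cker}
|\mathcal C|\lesssim(1+d_N)^{-Q},\qquad|\nabla_z\mathcal C|+|\nabla_{z'}\mathcal C|\lesssim(1+d_N)^{-Q-1}.
\end{equation}
So $\mathcal C$ is a standard kernel on the space of homogeneous type $N$. Its operator is $[\beta,T]$, where
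$$T=D_\sigma m(-\bar\Delta),\qquad m(\lambda)=\int_1^\infty t^{-1/2}e^{-t\lambda}dt\lesssim\lambda^{-1/2}e^{-\lambda/2}.$$
On a nilpotent group, $\|Y^If\|_2\lesssim\|(-\bar\Delta)^{|I|/2}f\|_2$ for every $I$ \cite{ERS}. As $D_\sigma$ is a combination of products $Y_lY^I$ with $|I|\ge1$, this gives $\|Tf\|_2\lesssim\|\nabla f\|_2$. It also shows that $Y^Im(-\bar\Delta)$ is bounded, whence $\|T^*f\|_2\lesssim\|\nabla f\|_2$.

Let $\psi$ be supported in a ball $B\subset N$ of radius $r$, with $|\psi|+r|\nabla\psi|\le1$. We may assume that $\beta$ vanishes at the centre of $B$. Then
$$\|[\beta,T]\psi\|_{L^2(2B)}\lesssim r\|\nabla\psi\|_2+\|\nabla(\beta\psi)\|_2\lesssim|B|^{1/2}.$$
The same bound holds outside $2B$ by \eqref{Cker}, and also for the adjoint. These testing estimates give weak boundedness, and show that $[\beta,T]$ and its adjoint map $1$ into $\BMO$; see \cite[Chapter VII, \S3]{St}. By the $T(1)$ theorem on spaces of homogeneous type \cite{DJS}, $[\beta,T]$ is a Calder\'on--Zygmund operator. Hence it is bounded on $L^p(N)$.

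The operator $W^*[\beta,T]W$ is therefore bounded on $L^p(\G)$. Its kernel is
$$\iint\phi(z)\phi(z')\,\mathcal C(x\cdot z,y\cdot z')\,dz\,dz'.$$
By \eqref{Cker}, this differs from $\mathcal C(\nu(x),\nu(y))$ by $O((1+d(x,y))^{-Q-1})$, which is an integrable kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Lower bounds.} Let $B=B(y_0,\varepsilon r)$ and $E=y_0E_r$, with $E_r$ as in Proposition \ref{annulus}. For a small fixed $\varepsilon$, \eqref{CZ} shows that Lemma \ref{median} applies with a uniform $C_0$. This controls the oscillation of $b$ on all small balls, and on all balls if $X$ is essential.

\emph{Upper bounds.} By Lemma \ref{upper}, we may assume that $X$ is not essential. Let $b$ be bounded with $\|b\|_{\BMO_1}\le1$, and put $\beta=Wb$. For any $x\in\G$,
$$\beta(z)-b_{B(x,1)}=\int_\G\phi(g^{-1}\cdot z)\big(b(g)-b_{B(x,1)}\big)\,dg .$$
If $z$ is at bounded distance from $\nu(x)$, only $g$ at bounded distance from $x$ contribute. Every $z$ is at bounded distance from some $\nu(x)$. Hence $|\nabla\beta|\lesssim1$ and $|\beta(\nu(x))-b_{B(x,1)}|\lesssim1$.

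Put $b_1=\beta\circ\nu$ and $b_0=b-b_1$. Then $|\nabla b_1|\lesssim1$, $\|b_0\|_{\BMO_1}\lesssim1$ and $\int_{B(x,1)}|b_0|\lesssim1$ for all $x$. By covering, the means of $|b_0|$ over larger balls are bounded too. So $\|b_0\|_{\BMO}\lesssim1$, and Lemma \ref{upper} handles $[b_0,R_X]$.

For $b_1$, take $\sigma$ from Proposition \ref{expansion} and write
$$\sqrt\pi\,K=K'+K'',\qquad K''=\int_1^\infty S_\sigma\bar p_t\,\frac{dt}{\sqrt t}.$$
By \eqref{heat} and \eqref{exp},
$$\int|g||K'(g)|\,dg\lesssim\int_0^1t^{-1/2}dt+\int_1^\infty t^{-9/8}dt<\infty .$$
Since $b_1$ is Lipschitz, $[b_1,R_X]$ is the integral operator with the locally integrable kernel $(b_1(x)-b_1(y))K(y^{-1}x)$. The contribution of $K'$ is bounded by Young's inequality.

The kernel $\bar p_t$ is $\mathcal K$-invariant, so $\bar p_t(y^{-1}\cdot z)=\bar p_t(\nu(y)^{-1}z)$. It follows that
$$S_\sigma\bar p_t(y^{-1}x)=(D_{\kappa(x)\sigma}\bar p_t)\big(\nu(y)^{-1}\nu(x)\big).$$
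Expand $\kappa(x)\sigma=\sum_ja_j(x)\sigma^{(j)}$, with finitely many fixed $\sigma^{(j)}\in\mathcal T_2$ and bounded functions $a_j$. The contribution of $K''$ is then $\sum_ja_j(x)\,\mathcal C_j(\nu(x),\nu(y))$, where each $\mathcal C_j$ is a bounded multiple of a kernel from Lemma \ref{calderon}. Thus $\|[b_1,R_X]\|_p\lesssim1$.

The last assertion of the theorem is part of Corollary \ref{criterion}.
\end{proof}

\section{The remaining Lie groups and proof of Theorem \ref{thm2}}\label{S5}

\subsection{Groups with a spectral gap}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
The case of the circle is classical, so assume $Q_0\ge2$. Let $\Pi$ be the projection onto the constants if $\G$ is compact, and $\Pi=0$ otherwise. In the compact case $L$ has discrete spectrum. In the non-amenable case its spectrum avoids $0$, since the regular representation has no almost invariant vectors. By interpolation, $\|P_t-\Pi\|_{p\to p}\lesssim e^{-ct}$.

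Split the integral \eqref{kernel} at $t=1$, and write $R_X=R^0+R^\infty$ and $K=K^0+K^\infty$. Let $b$ be bounded with $\|b\|_{\BMO_1}\le1$. Take a maximal $1$-separated set $\{z_i\}$ and a partition of $\G$ into sets $\Omega_i\subset B_i=B(z_i,1)$. With $d_{ij}=d(z_i,z_j)$, we have
$$|B_i|\le e^{Cd_{ij}}|B_j|,\qquad\#\{j:d_{ij}\le r\}\lesssim e^{Cr},\qquad|b_{B_i}-b_{B_j}|\lesssim1+d_{ij}.$$
Suppose that the kernel of an operator $T$ is $O(\Gamma_1)$ on $\Omega_i\times\Omega_j$. The H\"older and John--Nirenberg inequalities then give $\|\chi_{\Omega_i}[b,T]\chi_{\Omega_j}\|_p\lesssim e^{-cd_{ij}^2}$. These bounds can be summed by Schur's test.

This applies to the blocks of $R^0$ with $d_{ij}\ge3$. On $B(z_i,4)$, which is a space of homogeneous type, $R^0$ is bounded on $L^2$ and has a standard kernel by \eqref{heat}. The commutator of such an operator with a $\BMO$ function is bounded on $L^p$ \cite{BC}. This controls the remaining blocks, so $\|[b,R^0]\|_p\lesssim1$.

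The block estimate also bounds the commutators of $b$ with $XP_s$ and $P_s-\Pi$ for $1/2\le s\le1$. Given $t\ge1$, write $t=ks$ with such an $s$ and an integer $k\ge2$. Then $XP_t=XP_s(P_s-\Pi)^{k-1}$, and the Leibniz rule gives $\|[b,XP_t]\|_p\lesssim te^{-ct}$. Hence $\|[b,R^\infty]\|_p\lesssim1$.

For the lower bound we quantify the argument of \cite[Lemma 3.1]{DLLW}. The function $k^0=\pi^{-1/2}\int_0^1t^{-1/2}p_t\,dt$ satisfies $k^0(g)\approx|g|^{1-Q_0}$ near $o$. Also $|\exp sX|\approx|s|$ for small $s$. So, for a large fixed $A$ and all small $r$,
$$k^0(\exp rX)-k^0(\exp ArX)\gtrsim r^{1-Q_0}.$$
The mean value theorem gives a point $x_r$ with $|x_r|\approx r$ and $|K^0(x_r,o)|\gtrsim r^{-Q_0}$. The kernel $K^\infty$ is bounded near $(o,o)$, because
$$X_xp_t(x,y)=\big\langle(P_{t-1}-\Pi)X_xp_{1/2}(x,\cdot),\,p_{1/2}(y,\cdot)\big\rangle .$$
By the regularity of $K^0$, the kernel $K$ therefore has constant sign and modulus $\gtrsim r^{-Q_0}$ on $B(x_r,\varepsilon r)\times B(o,\varepsilon r)$, for a small fixed $\varepsilon$ and all small $r$. Lemma \ref{median} and left invariance finish the proof.
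\end{proof}

\subsection{Amenable groups of exponential growth}

From now on $\G$ is amenable and has exponential growth. We first choose the Laplacian. The similarity quotient in the next lemma is a known feature of these groups, and we include its construction.

\begin{lemma}\label{algebra}
There are an action $g\cdot z=a(g)+e^{\alpha(g)}O(g)z$ of $\G$ on some $\R^m$, with $O(g)\in SO(m)$, and a basis $X_1,\dots,X_n$ of $\g$ with the following properties.
\begin{enumerate}
\item[(a)] The fields $X_1,\dots,X_m$ act as the unit coordinate translations, $X_{m+1}$ acts as an element of $-I+\mathfrak{so}(m)$, and the other fields act as elements of $\mathfrak{so}(m)$.
\item[(b)] The field $X_1$ lies in a nilpotent ideal of $\g$, and $|\exp sX_1|\lesssim\log(2+|s|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak r$ be the radical of $\g$. By amenability, $\g/\mathfrak r$ is compact. Take a quotient $\mathfrak q$ of $\g$ of least dimension in which some $\ad H$ has a non-imaginary eigenvalue, and let $\mathfrak v$ be a minimal non-zero ideal of $\mathfrak q$. All eigenvalues on $\mathfrak q/\mathfrak v$ are imaginary, so the non-imaginary one occurs on $\mathfrak v$. Thus $\mathfrak v$ is not compact semisimple, and it must be abelian.

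The image $\mathfrak h$ of $\mathfrak q$ in $\mathfrak{gl}(\mathfrak v)$ acts irreducibly. So it is reductive, with compact semisimple part, and by Schur's lemma its centre lies in a copy of $\R$ or $\mathbb C$. Hence $\mathfrak h\subset\R I\oplus\mathfrak{so}(\mathfrak v)$ for some inner product. Scale $H$ so that its scalar part is $-I$. The generalised eigenspaces of $\ad H$ with imaginary eigenvalues form a subalgebra which contains $H$ and is complementary to $\mathfrak v$. Therefore $\g$ maps onto $\mathfrak v\rtimes\mathfrak h$. The corresponding connected group of similarities has trivial centre, so this map integrates to $\G$. Now choose a basis satisfying (a), with $X_{m+1}$ a lift of $H$.

We may take $X_1$ in the sum $\g_-$ of the generalised eigenspaces of $\ad X_{m+1}$ whose eigenvalues have negative real part. Since $\g/[\g,\mathfrak r]$ is the sum of an abelian and a compact algebra, $\g_-$ lies in the nilpotent ideal $[\g,\mathfrak r]$. Finally,
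$$\exp sX_1=\exp(-tX_{m+1})\,\exp\big(se^{t\ad X_{m+1}}X_1\big)\,\exp(tX_{m+1}),$$
and the middle factor is bounded for $t=C\log(2+|s|)$.
\end{proof}

Fix this basis. Put $X=X_1$ and $G_\lambda=(\lambda^2+L)^{-1}$. The next lemma improves the trivial bound $\|XG_\lambda\|_{2\to2}\le\lambda^{-1}$ by a power of $\lambda$. Its proof is a spectral version of Widman's hole-filling argument.

\begin{lemma}\label{decay}
There is $\varepsilon\in(0,1)$ such that $\|XG_\lambda\|_{2\to2}\lesssim\lambda^{\varepsilon-1}$ for $0<\lambda\le1$.
\end{lemma}

\begin{proof}
All norms here are $L^2$ norms. Taking $v=\lambda^2G_\lambda f$, it suffices to show, for small $\lambda$, that
$$\|v\|\le1,\quad\|Lv\|\le\lambda^2\quad\Longrightarrow\quad\|Xv\|\lesssim\lambda^{1+\varepsilon}.$$
Let $Z_1=X,Z_2,\dots,Z_l$ be conjugates of $X$ forming a basis of the nilpotent ideal spanned by $\Ad(\G)X$. Let $\mathcal Z=-\sum Z_j^2$ be the self-adjoint operator of the form $\sum\|Z_ju\|^2$. For $k\ge0$ put $\Theta_k=e^k\mathcal Z(1+e^k\mathcal Z)^{-1}$ and
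\begin{equation}\label{Kfun}
\|u\|_{(k)}^2=\langle\Theta_ku,u\rangle=\min_{u'}\Big(\|u-u'\|^2+e^k\sum_j\|Z_ju'\|^2\Big).
\end{equation}
The functions
$$\mathcal M(k)=\|v\|_{(k)}^2,\qquad\mathcal E(k)=\sum_i\|X_iv\|_{(k)}^2$$
are non-decreasing, and $\mathcal E\le\langle Lv,v\rangle\le\lambda^2$.

Let $\varrho$ be the right regular representation. Since the $Z_j$ span an ideal,
\begin{equation}\label{forms}
\sum_j\|Z_j\varrho(g)u\|^2=\sum_j\|(\Ad(g^{-1})Z_j)u\|^2=\sum_{j,j'}a_{jj'}(g)\langle Z_ju,Z_{j'}u\rangle,
\end{equation}
where $(a_{jj'}(g))$ is a smooth positive definite matrix of norm at most $e^{C|g|}$.

\emph{Step 1: a Poincar\'e inequality.} By \eqref{Kfun} and \eqref{forms}, $\|\varrho(g)u\|_{(k)}\le\|u\|_{(k+C|g|)}$. Integrating along a geodesic, we obtain
\begin{equation}\label{path}
\|\varrho(g)v-v\|_{(k)}\le|g|\,\mathcal E(k+C|g|)^{1/2}.
\end{equation}
Let $\iota:\mathcal F\to\G$ be the homomorphism from a free nilpotent group which sends the generators to the $Z_j$. Then $e^{-s\mathcal Z}=\int_{\mathcal F}\varrho(\iota h)p_s^{\mathcal F}(h)\,dh$. By Chow's theorem and dilation, each $h\in\mathcal F$ is a product of boundedly many exponentials of the generators, with coefficients $O(|h|)$. Lemma \ref{algebra}(b) thus gives $|\iota h|\lesssim\log(2+|h|)$.

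Let $k\ge1$ and $s=e^{4k}$. Outside a set of $p^{\mathcal F}_s$-measure $O(e^{-k})$ we have $|\iota h|\lesssim k$. Averaging \eqref{path}, we find a constant $M\ge2$ such that
$$\|v-e^{-s\mathcal Z}v\|_{(4k)}^2\lesssim k^2\mathcal E(Mk)+e^{-k}.$$
Splitting the spectrum at $1/s$ shows that $\Theta_{2k}\le e^{-2k}+C\Theta_{4k}(1-e^{-s\mathcal Z})^2$. Hence
\begin{equation}\label{poincare}
\mathcal M(2k)\lesssim k^2\mathcal E(Mk)+e^{-k}.
\end{equation}

\emph{Step 2: a Caccioppoli inequality.} By \eqref{forms}, $\varrho(g)^{-1}\Theta_k\varrho(g)$ is smooth in $g$ in operator norm. So $\Theta_k$ preserves the domain of $X_i$. Differentiating the resolvent identity for the forms \eqref{forms} gives
$$|\langle u,[X_i,\Theta_k]v\rangle|\lesssim e^k\|\mathcal Z^{1/2}(1+e^k\mathcal Z)^{-1}u\|\,\|\mathcal Z^{1/2}(1+e^k\mathcal Z)^{-1}v\|.$$
Note that $\partial_k\Theta_k=e^k\mathcal Z(1+e^k\mathcal Z)^{-2}$ and $\|\Theta_kv\|^2\le\mathcal M(k)$. From
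$$\langle Lv,\Theta_kv\rangle=\mathcal E(k)+\sum_i\langle X_iv,[X_i,\Theta_k]v\rangle$$
we therefore get $\mathcal E\le\lambda^2\mathcal M^{1/2}+C(\mathcal E'\mathcal M')^{1/2}$. Averaging over $[k,2k]$ yields
\begin{equation}\label{cacc}
\mathcal E(k)\le\lambda^2\mathcal M(2k)^{1/2}+\frac Ck\big(\mathcal E(2k)-\mathcal E(k)\big)^{1/2}\mathcal M(2k)^{1/2}.
\end{equation}

\emph{Step 3: iteration.} Let $k_0=3\log(1/\lambda)$ and $k_0\le k\le\lambda^{-1/2}$. By \eqref{poincare}, $\mathcal M(2k)\lesssim k^2(\mathcal E(Mk)+\lambda^3)\lesssim\lambda$. So \eqref{cacc} and Young's inequality give
$$\mathcal E(k)\le C\lambda^{5/2}+\tfrac12\mathcal E(Mk)+C\big(\mathcal E(Mk)-\mathcal E(k)\big).$$
Hence $\mathcal E(k)\le\theta\mathcal E(Mk)+\lambda^{5/2}$ with a fixed $\theta<1$. Starting from $Mk_0$, we can iterate this at least $c\log(1/\lambda)$ times. We obtain $\mathcal E(Mk_0)\lesssim\lambda^{2+3\varepsilon}$ for some $0<\varepsilon\le1/6$. By monotonicity and \eqref{poincare} with $k=k_0$,
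$$\mathcal E(0)+\mathcal M(0)\lesssim\lambda^{2+2\varepsilon}.$$
Finally, $\|X(1+\mathcal Z)^{-1/2}\|\le1$, so $\|(1+\mathcal Z)^{-1/2}Xv\|\le\|v-u'\|+\|Xu'\|$ for every $u'$ in \eqref{Kfun}. Therefore
$$\|Xv\|^2=\|Xv\|_{(0)}^2+\|(1+\mathcal Z)^{-1/2}Xv\|^2\le\mathcal E(0)+2\mathcal M(0),$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $b=e^{i\delta\alpha}$, so that $|\nabla b|\lesssim\delta$. We have
$$[b,XG_\lambda]=-(Xb)G_\lambda-\sum_iXG_\lambda\big(X_i\circ(X_ib)+(X_ib)X_i\big)G_\lambda .$$
On $L^2$, $\|G_\lambda\|\le\lambda^{-2}$, $\|X_iG_\lambda\|\le\lambda^{-1}$ and $\|XG_\lambda X_i\|\le1$. So $\|[b,XG_\lambda]\|_2\lesssim\delta\lambda^{-2}$. Use this for $\lambda>\sqrt\delta$ and Lemma \ref{decay} for $\lambda\le\sqrt\delta$. The integral
\begin{equation}\label{normconv}
[b,R_X]=\frac2\pi\int_0^\infty[b,XG_\lambda]\,d\lambda
\end{equation}
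then converges in $L^2$ operator norm, and $\|[b,R_X]\|_2\lesssim\delta^{\varepsilon/2}$. This is the first estimate, after renaming $\varepsilon$.

For the second we use the transference method \cite{CW}. It leads to the Schr\"odinger operator that appears in the study of $ax+b$ groups, as in \cite{Ma}. The representation
$$\mathcal U(g)F(\xi)=e^{i\xi\cdot a(g)}F\big(e^{\alpha(g)}O(g)^{T}\xi\big)$$
is isometric on every $L^q(\R^m,d\xi/|\xi|^m)$. By Lemma \ref{algebra}(a), $d\mathcal U(X)=i\xi_1$. On radial functions, in the variable $s=\log|\xi|$, the operator $d\mathcal U(L)$ is $\mathcal H=-\partial_s^2+e^{2s}$. For $s'<s$, the kernel of $(\lambda^2+\mathcal H)^{-1}$ is $\mathrm I_\lambda(e^{s'})\mathrm K_\lambda(e^s)>0$, where $\mathrm I_\lambda$ and $\mathrm K_\lambda$ are the modified Bessel functions. Put
$$F(\xi)=\chi_{[-2/\delta,-1/\delta]}(\log|\xi|),\qquad\tilde F(\xi)=\frac{\xi_1}{|\xi|}\,\chi_{[-1,0]}(\log|\xi|).$$

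By amenability there are compact sets $\Omega_j$ with $|\Omega_jg\cap\Omega_j|/|\Omega_j|\to1$ for all $g$. Define $\Psi_j(x,\xi)=\chi_{\Omega_j}(x)\,\mathcal U(x)F(\xi)$, and define $\tilde\Psi_j$ from $\tilde F$ in the same way. For an operator $T$ acting in the variable $x$, let $\Lambda_j(T)=|\Omega_j|^{-1}\langle T\Psi_j,\tilde\Psi_j\rangle$. Then
\begin{equation}\label{transfer}
|\Lambda_j(T)|\le\|T\|_{q\to q}\|F\|_q\|\tilde F\|_{q'},\qquad1<q<\infty,
\end{equation}
and $\Lambda_j(\varrho(g))\to\langle\mathcal U(g)F,\tilde F\rangle$ boundedly.

By \eqref{heat} and the semigroup law, $\|X_xp_t(o,\cdot)\|_1\lesssim1+t^{-1/2}$. So $XG_\lambda=\int k_\lambda(g)\varrho(g)\,dg$ with $k_\lambda\in L^1(\G)$, and the same kernel gives $\int k_\lambda(g)\,\mathcal U(g)\,dg=i\xi_1(\lambda^2+d\mathcal U(L))^{-1}$. Moreover,
$$b^{-1}\varrho(g)b=e^{i\delta\alpha(g)}\varrho(g),\qquad|\xi|^{-i\delta}\,\mathcal U(g)\,|\xi|^{i\delta}=e^{i\delta\alpha(g)}\mathcal U(g).$$
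Let $T=b^{-1}R_Xb-R_X$. The norm convergence of \eqref{normconv} and \eqref{transfer} with $q=2$ allow us to pass to the limit under the integral in $\lambda$. With a constant $c_m>0$, we obtain
$$\lim_j\Lambda_j(T)=ic_m\int_0^\infty\!\int_{-1}^0\!\int_{-2/\delta}^{-1/\delta}\big(e^{i\delta(s'-s)}-1\big)\,e^s\,\mathrm I_\lambda(e^{s'})\mathrm K_\lambda(e^s)\,ds'\,ds\,d\lambda .$$
Here $1/2\le\delta(s-s')\le2$, so the real part of the first factor is at most a negative constant. For $\lambda\le\delta$ we have $\mathrm I_\lambda(e^{s'})\ge(e^{s'}/2)^\lambda\gtrsim1$ and $\mathrm K_\lambda(e^s)\ge\mathrm K_0(1)$. Hence $|\lim_j\Lambda_j(T)|\gtrsim1$.

Since $\|F\|_p\approx\delta^{-1/p}$ and $\|\tilde F\|_{p'}\approx1$, \eqref{transfer} with $q=p$ gives $\|[b,R_X]\|_p=\|T\|_{p\to p}\gtrsim\delta^{1/p}$.

Letting $\delta\to0$, we see that the $L^2$ and $L^p$ commutator norms are not equivalent for large $p$. Together with part (i) and Theorem \ref{thm1}, this proves the last assertion of Theorem \ref{thm2}.
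\end{proof}

\end{document}
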